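\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\code}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dens}{dens}

\title{The Density of Identifying Codes for the $n$-Dimensional Grid,\\ for Every Radius and Number of Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set $\code$ in a graph is an $(r,\le\!\ell)$-identifying code if each set of at most $\ell$ vertices is determined by the members of $\code$ within distance $r$ of it. We consider the grid $\Z^n$. For $\ell=1$, Stanton found the order of the minimum density as $r\to\infty$, with upper and lower bounds that differ by a factor of about $e^n$. For $\ell\ge2$, the order seems to have been known only in the plane. We determine the minimum density up to a factor polynomial in $n$, for all $n\ge2$, all $r\ge2$, and all $\ell$. A code exists if and only if $\ell\le n$, and then the minimum density lies between $1/(8b)$ and $O(\ell^2n^4)/b$, where $b$ is the size of a ball of radius $r$ in $\Z^{n-\ell}$. In particular, for fixed $n$ it is $\Theta(r^{\ell-n})$. A polynomial factor is unavoidable: for $\ell=1$ and $r\ge n^{3/2}$, the minimum density lies between $\Omega(\sqrt n)/b$ and $O(n\log n)/b$.
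\end{abstract}

\section{Introduction}
Karpovsky, Chakrabarty, and Levitin~\cite{KCL98} proposed identifying codes as a way to find the faulty processors in a network. Each processor in the code reports whether it sees a fault within distance $r$, and these reports must determine the set of faults, provided that there are at most $\ell$ of them. Formally, for a vertex set $X$ in a graph, write $N_r[X]$ for the set of vertices at distance at most $r$ from $X$. A vertex set $\code$ is an {\em $(r,\le\!\ell)$-ID code} if the sets $N_r[X]\cap\code$ with $0\le|X|\le\ell$ are all different. Equivalently, $\code$ meets the symmetric difference $N_r[X]\triangle N_r[Y]$ whenever $X\ne Y$ and $|X|,|Y|\le\ell$. For an infinite grid, there are two basic questions. Does a code exist? If so, how small can its density be, that is, what fraction of the vertices must it contain?

These questions have mostly been studied in the plane, with $\ell=1$. When $r=1$, the minimum density is $1/4$ for the triangular grid~\cite{KCL98} and $7/20$ for the square grid~\cite{BL05}. For the hexagonal grid, Cranston and Yu~\cite{CY09} used discharging to prove a lower bound of $12/29$. This was later raised to $5/12$~\cite{CuY13} and, by computer, to $23/55$~\cite{Sto14}, while the best construction has density $53/126$~\cite{ST24}. For large $r$, the minimum density in each of these grids is $\Theta(1/r)$~\cite{CHHL01}. A second fault can be very expensive. Honkala and Laihonen~\cite{HL04} showed that the minimum density of an $(r,\le\!2)$-ID code in the square grid does not tend to 0 as $r\to\infty$, but to $1/8$.

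Much less is known for the $n$-dimensional grid $\Z^n$, where the distance between $x$ and $y$ is $|x-y|=\sum_i|x_i-y_i|$. Let $\mu(n,r,\ell)$ be the infimum of the densities of its $(r,\le\!\ell)$-ID codes. It is known that $\mu(n,1,1)=(1+o(1))/n$~\cite{KCL98,Sta10}. For fixed $n$ and $r\to\infty$, Stanton~\cite{Sta10} proved that
$$(1-o(1))\frac{(n-1)!\,\lceil\log_2(2n+1)\rceil}{2^{n+1}r^{n-1}}\le\mu(n,r,1)\le(1+o(1))\frac{(n+2)^{n-1}}{2^nr^{n-1}},$$
and he pointed out that the ratio of these bounds is nearly $e^n$. We know of no later improvement. For $n\ge3$ and $\ell\ge2$, we know of no result that gives even the exponent of $r$.

In this paper, we answer the first question for $\Z^n$ completely when $n,r\ge2$, and we answer the second up to a factor polynomial in $n$. Let $b_d(r)$ be the number of $z\in\Z^d$ with $|z|\le r$; in particular, $b_0(r)=1$. Theorem~\ref{main} says that a code exists exactly when $\ell\le n$, and that then
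$$\frac1{8\,b_{n-\ell}(r)}\le\mu(n,r,\ell)\le\frac{O(\ell^2n^4)}{b_{n-\ell}(r)}.$$
So each fault costs exactly one dimension. For $\ell=1$, Theorem~\ref{single} reduces the ratio of the bounds further, to $O(\sqrt n\log n)$ when $r\ge n^{3/2}$. All implied constants are absolute, unless we say that $n$ is fixed. We do not find the exact power of $n$, and our results do not improve the constants for the planar grids above.

We begin with the lower bound, since its proof is short and shows where the dimension $n-\ell$ comes from. Let $e_1,\dots,e_n$ be the standard basis, and let $s_d(r)$ be the number of $z\in\Z^d$ with $|z|=r$. We will use the following standard facts, where $r\ge1$:
\begin{equation}\label{basic}
\sum_{\rho\ge0}s_d(\rho)t^\rho=\Bigl(\frac{1+t}{1-t}\Bigr)^d,\qquad
s_{d+1}(r)=b_d(r)+b_d(r-1),\qquad
b_d(r)\le\frac{(2r+d)^d}{d!}.
\end{equation}
The last of these follows by centering a unit cube at each point of the ball and comparing volumes. Also $b_d(r)\sim(2r)^d/d!$ as $r\to\infty$.

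\begin{prop}\label{lower}
Let $n\ge2$ and $r\ge2$. If $\ell>n$, then $\Z^n$ has no $(r,\le\!\ell)$-ID code. If $1\le\ell\le n$, then every such code has density at least $1/(8b_{n-\ell}(r))$.
\end{prop}

\begin{proof}
We find distinct sets $X$ and $Y$, each of size at most $\ell$, for which $\Delta=N_r[X]\triangle N_r[Y]$ is small.

If $\ell=1$, let $X=\{0\}$ and $Y=\{e_1\}$. Each line parallel to $e_1$ that meets $N_r[X]$ has two points of $\Delta$, so $|\Delta|=2b_{n-1}(r)$.

If $\ell=2$, let $X=\{e_1,-e_1\}$ and $Y=\{e_2,-e_2\}$. The distance from $z$ to $X$ is $|z|-1$ if $z_1\ne0$, and $|z|+1$ otherwise; similarly for $Y$. So $z\in\Delta$ precisely when $|z|\in\{r,r+1\}$ and exactly one of $z_1,z_2$ is zero. Hence $|\Delta|\le8b_{n-2}(r)$.

If $3\le\ell\le n+1$, let $Y=\{e_1-e_2,\dots,e_{\ell-2}-e_{\ell-1},e_{\ell-1}-e_1\}$ and $X=Y\cup\{0\}$. If $z_i\ne0$ for some $i<\ell$, then some $y\in Y$ has $y_i=\sign z_i$, so $|z-y|\le|z|$ and $z\notin\Delta$. Every other $z$ has distance $|z|+2$ from $Y$. Thus $|\Delta|=s_{n-\ell+1}(r)+s_{n-\ell+1}(r-1)$. This is at most $4b_{n-\ell}(r)$ if $\ell\le n$. It is 0 if $\ell=n+1$, which proves the first statement.

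Now let $\ell\le n$ and let $\code$ be a code. Give charge 1 to each codeword and apply a single discharging rule.
\begin{itemize}
\item For each $z\in\Delta$, each $c\in\code$ sends charge $1/|\Delta|$ to $c-z$.
\end{itemize}
Since $\code$ distinguishes $x+X$ from $x+Y$, it meets $x+\Delta$. So every vertex $x$ receives charge at least $1/|\Delta|$, and the density is at least $1/|\Delta|$.
\end{proof}

In each of these examples, $\Delta$ lies along the $(n-\ell)$-dimensional faces of a few cross-polytopes. Our plan for the upper bound has two parts. First we show that {\em every} symmetric difference contains nearly as many lattice points on such faces. These faces correspond to the faces of the cube $[-1,1]^n$ that meet a certain affine subspace, and we count them with a theorem of A'Campo-Neuen~\cite{AN99} on centrally symmetric polytopes. Her theorem extends results of B\'ar\'any and Lov\'asz~\cite{BaL82} and of Stanley~\cite{Sta87}. Then we must find a sparse set that meets all of these unions of faces. A random set is the natural choice, as in the work of Janson and Laihonen~\cite{JL09} on hypercubes, but the union bound loses a factor of $\log r$. We avoid this loss by using randomness only at a radius bounded in terms of $n$, and then enlarging the result with a linear code over a prime field.

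To make the notion of density precise, let $V_h=N_h[0]$ and put $\dens(\code)=\limsup_{h\to\infty}|\code\cap V_h|/|V_h|$. Since $|V_{h+1}|/|V_h|\to1$, every finitely supported function $w\ge0$ on $\Z^n$ satisfies
\begin{equation}\label{average}
\dens(\code)\sum_zw(z)\ \ge\ \liminf_{h\to\infty}\frac1{|V_h|}\sum_{x\in V_h}\sum_{c\in\code}w(c-x).
\end{equation}
Taking $w$ to be the indicator of $\Delta$ justifies the last step of the proof above.

Section~2 contains the proofs of Theorems~\ref{main} and~\ref{single}. The first of these uses two structural lemmas, which concern only the geometry of $\Z^n$ and do not mention codes. We state them where they are needed and prove them in Section~3.

\section{Main Results}
A {\em signed set} is a subset $S$ of $\{\pm e_1,\dots,\pm e_n\}$ that contains no pair $\{e_i,-e_i\}$. An index $i$ is {\em free} for $S$ if neither $e_i$ nor $-e_i$ is in $S$. The {\em signed support} of $z\in\Z^n$ is $\sg(z)=\{\sign(z_i)e_i:z_i\ne0\}$. For a family $\K$ of signed sets and an integer $\rho\ge0$, let
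$$\K(\rho)=\{z\in\Z^n:|z|=\rho\text{ and }\sg(z)\in\K\}.$$
To each signed set $S$ we associate the face
$$Q(S)=\{\sigma\in[-1,1]^n:\ip\sigma u=1\text{ for all }u\in S\}$$
of the cube. We say that $S$ {\em avoids} a vector $v$ if $\ip\sigma v<0$ for some $\sigma\in Q(S)$. If $S$ avoids $v$, then so does each subset of $S$. The point of this definition is that when $\sg(z)$ avoids $v$, with witness $\sigma$, we have
\begin{equation}\label{avoid}
|z-v|\ge\ip\sigma{z-v}=|z|-\ip\sigma v>|z|.
\end{equation}

Fix $\ell$ with $1\le\ell\le n$, and write $k=n-\ell$. For a set $U$ of at most $\ell$ nonzero vectors in $\Z^n$, let $\K_U$ be the family of signed sets of size at most $k+1$ that avoid every $v\in U$. We call $\K_U$ a {\em skeleton}. A skeleton $\K$ is {\em rich} if $|\K(\rho)|\ge b_k(\rho)/n$ for every integer $\rho\ge1$.

\begin{theorem}\label{main}
Let $n\ge2$, $r\ge2$, and $\ell\ge1$. The grid $\Z^n$ has an $(r,\le\!\ell)$-ID code if and only if $\ell\le n$. In that case
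$$\frac1{8\,b_{n-\ell}(r)}\le\mu(n,r,\ell)\le\frac{C\ell^2n^4}{b_{n-\ell}(r)},$$
where $C$ is an absolute constant. In particular, for fixed $n$ and $\ell\le n$ we have $\mu(n,r,\ell)=\Theta(r^{\ell-n})$.
\end{theorem}

The proof rests on the following two lemmas.

\begin{lemma}\label{rich}
Let $X$ and $Y$ be distinct subsets of $\Z^n$, each of size at most $\ell$. There exist a vertex $x$ and a rich skeleton $\K$ such that $x+\K(r)\subseteq N_r[X]\triangle N_r[Y]$ for every $r\ge1$.
\end{lemma}

\begin{lemma}\label{few}
The number of skeletons is at most $2^{O(\ell n^2)}$.
\end{lemma}

We also need two claims, which supply the ingredients of our code. The first is the usual random covering bound.

\begin{claim}\label{random}
Suppose we are given $M$ subsets of the ball $N_\rho[0]$ in $\Z^d$, each of size at least $m>0$. Some periodic set of density at most $(1+\log M+d\log(2\rho+1))/m$ meets every translate of each of them.
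\end{claim}

\begin{proof}
Let $N=2\rho+1$. Each of the sets maps injectively to the torus $(\Z/N\Z)^d$. Choose $j=\lfloor N^d\log(MN^d)/m\rfloor+1$ points of the torus independently and uniformly. They miss a given translate with probability at most $\exp(-jm/N^d)<1/(MN^d)$. So some choice meets all of the at most $MN^d$ translates, and we take its preimage in $\Z^d$.
\end{proof}

A signed set $S$ of size $k+1$ has $\ell-1$ free indices. For such an $S$, let $\sigma_S=\sum_{u\in S}u$, and define a linear map $\varphi_S:\Z^n\to\Z^\ell$ by
$$\varphi_S(z)=\bigl((z_i)_{i\text{ free}},\ \ip{\sigma_S}z\bigr).$$

\begin{claim}\label{transversal}
For each prime $q>n3^n$, there is a set $T\subseteq\{0,\dots,q-1\}^n$ of size $q^\ell$ such that, for every signed set $S$ of size $k+1$, the image $\varphi_S(T)$ meets every class of $\Z^\ell$ modulo $q$.
\end{claim}

\begin{proof}
The rows of $\varphi_S$ have disjoint nonempty supports and entries in $\{0,\pm1\}$, so $\varphi_S$ has rank $\ell$ over $\F_q$. If $G$ is a uniformly random $n\times\ell$ matrix over $\F_q$, then $\varphi_SG$ is a uniformly random $\ell\times\ell$ matrix, which is singular with probability at most $\ell/q$. There are at most $3^n$ signed sets, so for some $G$ all the matrices $\varphi_SG$ are invertible. Let $T$ be the set of representatives of the column space of $G$.
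\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lower} and Lemma~\ref{rich}, it suffices to find, for $\ell\le n$, a set $\code$ of density $O(\ell^2n^4)/b_k(r)$ that meets $x+\K(r)$ for every vertex $x$ and every rich skeleton $\K$.

Suppose first that $r\le8n^43^n$, so that $\log(2r+1)=O(n)$. By Lemma~\ref{few}, applying Claim~\ref{random} to the sets $\K(r)$ gives such a set of density $O(\ell n^3)/b_k(r)$.

Now suppose that $r>8n^43^n$. By Bertrand's postulate, there is a prime $q$ with $r/(8n^3)\le q\le r/(4n^3)$. Then $q>n3^n$, and $R=\lfloor r/q\rfloor$ satisfies $4n^3\le R\le8n^3$. Call a point of $\K(R)$ {\em deep} if it has $k+1$ nonzero coordinates, each of absolute value at least $n+1$.

We first count deep points. Let $\K$ be rich, and let $f$ be the number of its members of size $k+1$. A signed set of size $j\ge1$ is the signed support of $\binom{\rho-1}{j-1}$ points of norm $\rho$. Thus $|\K(\rho)|=(f+o(1))\rho^k/k!$ as $\rho\to\infty$, and richness gives $f\ge2^k/n$. Each of these $f$ members is the signed support of
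$$\binom{R-(k+1)(n+1)+k}{k}\ge\frac{(R-n^2-n)^k}{k!}$$
deep points. On the other hand, \eqref{basic} gives $b_k(r)\le(2q(R+2))^k/k!$. Hence the number of deep points is at least
$$\frac{b_k(r)}{nq^k}\Bigl(1-\frac{n^2+n+2}{R+2}\Bigr)^k\ge\frac{b_k(r)}{2nq^k},$$
where we used $k(n^2+n+2)\le n^3+n-2\le R/2$.

\bigskip
\noindent{\bf Construction}
\begin{enumerate}
\item Let $A$ be a periodic set that meets every translate of the set of deep points of every rich skeleton. By Claim~\ref{random} and Lemma~\ref{few}, we can take $\dens(A)=O(\ell n^3)q^k/b_k(r)$.
\item Let $L=\{je_i:1\le i\le\ell,\ j\in\Z,\ |j|\le n\}$, and let $T$ be given by Claim~\ref{transversal}.
\item Let $\code=\{t+q(a+y):t\in T,\ a\in A,\ y\in L\}$.
\end{enumerate}
The set $\code$ is periodic, and
$$\dens(\code)\le|T|\,|L|\,q^{-n}\dens(A)\le\ell(2n+1)q^{-k}\dens(A)=O(\ell^2n^4)/b_k(r).$$

It remains to find a codeword in $x+\K(r)$, given a vertex $x$ and a rich skeleton $\K$. We will use $A$ to get close to a face, $T$ to correct the residues modulo $q$, and $L$ to absorb the carry.

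Write $x=qx'+x''$ with $x''\in\{0,\dots,q-1\}^n$. Choose $a\in A$ such that $z=a-x'$ is a deep point of $\K(R)$, and let $S=\sg(z)$. By Claim~\ref{transversal}, some $t\in T$ has $t_i=x''_i$ for every free index $i$, and $\ip{\sigma_S}{t-x''}\equiv r\pmod q$. Define the integer $j$ by
$$\ip{\sigma_S}{t-x''}+q(R+j)=r.$$
Since $0\le r-qR<q$ and $|\ip{\sigma_S}{t-x''}|<nq$, we have $|j|\le n$. Only $\ell-1$ indices are free, so $S$ contains a vector $u=\pm e_i$ with $i\le\ell$. Therefore $c=t+q(a+ju)$ is in $\code$, and
$$c-x=(t-x'')+q(z+ju).$$
Since $z$ is deep, $\sg(z+ju)=S$. The coordinates of $t-x''$ are less than $q$ in absolute value and vanish at the free indices, so also $\sg(c-x)=S$. Consequently
$$|c-x|=\ip{\sigma_S}{c-x}=\ip{\sigma_S}{t-x''}+q(R+j)=r.$$
Thus $c\in x+\K(r)$. This proves the theorem, apart from Lemmas~\ref{rich} and~\ref{few}.
\end{proof}

For a single fault, we can say more about the polynomial factor. A vertex $x$ is {\em located} by $\code$ if $N_r[x]\cap\code$ is nonempty and differs from $N_r[y]\cap\code$ for all $y\ne x$.

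\begin{theorem}\label{single}
Let $n\ge2$ and $r\ge1$, and write $b=b_{n-1}(r)$.
\begin{enumerate}
\item[(a)] We have $\mu(n,r,1)=O(n\log n)/b$.
\item[(b)] If $r\ge n^{3/2}$, then $\mu(n,r,1)=\Omega(\sqrt n)/b$. In fact, $\dens(\code)=\Omega(\sqrt n)/b$ whenever the vertices not located by $\code$ have density at most $1/2$.
\item[(c)] If $r\ge n^2$, then some set of density $O(\sqrt n)/b$ locates all vertices outside a set of density at most $e^{-\sqrt n}$.
\end{enumerate}
\end{theorem}

So if we allow a few vertices to go unlocated, then for $r\ge n^2$ the optimal density is $\sqrt n/b$, up to an absolute constant factor.

We will use the following observations. If $\eps\in\{\pm1\}^d$ and $\eps_iz_i\ge0$ for all $i$, then
\begin{equation}\label{signs}
|z+v|\ge|z|+\ip\eps v.
\end{equation}
If $z$ is uniform on a ball or sphere centered at 0, and $\eps$ is uniform on $\{\pm1\}^d$ and independent of $z$, then $(\eps_i|z_i|)_i$ has the same distribution as $z$. Finally, for each nonzero $v\in\R^d$ we have $\Pr(\ip\eps v=0)\le1/2$, so $\Pr(\ip\eps v>0)\ge1/4$.

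\begin{proof}[Proof of Theorem~\ref{single}(a)]
Let $k=n-1$. Like Stanton~\cite{Sta10}, we use a union of parallel lines, $\code=A\times\Z$. It suffices that $A\subseteq\Z^k$ has the following property.
\begin{itemize}
\item[$(*)$] For all distinct $x,x'\in\Z^k$, some $y\in A$ has $|y-x|\le r$ and $|y-x|<|y-x'|$.
\end{itemize}
Indeed, the ball around $(x,t)$ meets the line $\{y\}\times\Z$ in $2(r-|y-x|)+1$ consecutive points centered at height $t$. The ball around $(x',t')$ meets this line in fewer points. For $t'\ne t$, the ball around $(x,t')$ meets it in an interval with a different center.

Suppose that $r<2n^2$. For each nonzero $v\in\Z^k$, the set $\{z:|z|\le r,\ |z+v|>|z|\}$ has size at least $b/4$, by \eqref{signs}. It is the whole ball when $|v|>2r$, so there are at most $(4r+1)^k$ such sets. Claim~\ref{random} gives a set $A$ of density $O(n\log n)/b$ that meets all their translates, and taking $v=x-x'$ shows that $(*)$ holds.

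Now suppose that $r\ge2n^2$. We combine a random choice with a fine subdivision of the torus, in the spirit of Erd\H os and Rogers~\cite{ER62}. Let $a=\lfloor r/n^2\rfloor\ge2$, and tile $\Z^k$ by the boxes $ay+\{0,\dots,a-1\}^k$ with $y\in\Z^k$. Let $N$ be the least multiple of $a$ greater than $2r$. Modulo $N$, there are at most $(6n^2)^k$ boxes. For a box $P$ and $\eps\in\{\pm1\}^k$, let $p_\eps$ be the corner of $P$ that maximizes $\ip\eps\cdot$, and let
$$O_\eps=\{p_\eps+z:\ |z|\le r-ka\text{ and }\eps_iz_i\ge0\text{ for all }i\}.$$
If $y\in O_\eps$ and $x\in P$, then $|y-x|\le r$ and $\eps_i(y_i-x_i)\ge0$ for all $i$. The sets $O_\eps$ are disjoint and of equal size. By \eqref{basic}, their union has size
$$2^k\binom{r-ka+k}k\ge\frac{(2r)^k}{k!}\Bigl(1-\frac1n\Bigr)^k\ge e^{-5/4}\,b\ge\frac b4.$$
By \eqref{signs}, property $(*)$ holds for all $x\in P$ provided that, for every nonzero $v\in\R^k$, the set $A$ meets some $O_\eps$ with $\ip\eps v>0$.

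Let $m=\lceil\Lambda n\log n\rceil$, where $\Lambda$ is a large constant. Choose $\lceil8mN^k/b\rceil$ independent uniform points of $(\Z/N\Z)^k$, and let $A$ be their preimage; its density is at most $(8m+1)/b$. Fix a box. By Chernoff's inequality, at least $m$ of the points fall in $\bigcup_\eps O_\eps$, except with probability $e^{-m/4}$. Given this, the sign vectors $\eps^1,\dots,\eps^m$ of the first $m$ of them are independent and uniform.

For each $J\subseteq\{1,\dots,m\}$ of size $k-1$, choose a nonzero vector $v_J$ that is orthogonal to the $\eps^j$ with $j\in J$, and that depends only on these. If the cone $\{v:\ip{\eps^j}v\le0\text{ for all }j\}$ is not $\{0\}$, then it contains some $\pm v_J$. To see this when the $\eps^j$ span $\R^k$, take an extreme ray; otherwise, let $J$ include the indices of a basis of their span. So the probability that some box fails is at most
$$(6n^2)^k\bigl(e^{-m/4}+2m^{k-1}(3/4)^{m-k+1}\bigr).$$
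For a large absolute constant $\Lambda$, this is less than 1 for all $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}(b)]
Earlier lower bounds~\cite{CHHL01,Sta10} count the codewords that split a small set of vertices. We use the set $B=\{0,1\}^n$, and we weight each codeword by the entropy of its report. Let $\xi$ be uniform on $B$, let $H$ be the binary entropy function, and let $w(c)=H(\Pr(|c-\xi|\le r))$.

If a fraction $\alpha$ of the vertices in $x+B$ are located, then the random set $N_r[x+\xi]\cap\code$ has entropy at least $\alpha n$ bits. By subadditivity, its entropy is at most $\sum_{c\in\code}w(c-x)$. Thus \eqref{average} gives $\dens(\code)\sum_cw(c)\ge n/2$, and it suffices to show that $\sum_cw(c)=O(\sqrt n)\,b$.

The number of vertices at distance $s$ from $B$ is $g(s)=2^n\binom{s+n-1}{n-1}$. For each such vertex $c$, the distance $|c-\xi|$ is distributed as $s+Z$, where $Z$ is binomial with parameters $n$ and $1/2$. Let $j_0=\lfloor n/2\rfloor$. Since $g$ is increasing,
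$$2b\ge s_n(r)=\sum_{j=0}^ng(r-j)\Pr(Z=j)\ge g(r-j_0)/2.$$
For $s\ge r-j_0\ge r/2$, we have $g(s+1)/g(s)\le1+2n/r\le e^{2/\sqrt n}$. Hence $g(r-j)\le4b\,e^{2|j-j_0|/\sqrt n}$ for $0\le j\le n$. Hoeffding's inequality and the bound $H(\beta)\le2\sqrt{\beta(1-\beta)}$ give $H(\Pr(Z\le j))\le2e^{-(j-j_0)^2/n}$. Therefore
\[
\sum_cw(c)=\sum_{j=0}^{n-1}g(r-j)H(\Pr(Z\le j))\le8b\sum_{i\in\Z}e^{-i^2/n+2|i|/\sqrt n}=O(\sqrt n)\,b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}(c)]
For $j\ge1$ we have $s_n(j)=\sum_{i=1}^n2^i\binom ni\binom{j-1}{i-1}$. This has two consequences. First,
$$s_n(j)\le\sum_{i\ge0}\frac{(2nj)^i}{(i!)^2}\le e^{3\sqrt{nj}}.$$
Second, if $j\ge3r/4$, then $s_n(j+1)/s_n(j)\le j/(j-n+1)\le1+4n/r$. So $s_n(r-i)\ge e^{-2}s_n(r)\ge e^{-2}b$ for $0\le i\le r/(2n)$.

Let $v\in\Z^n$ have $|v|=j$, where $1\le j\le2r$. The Paley--Zygmund inequality gives $\Pr(\ip\eps v>\|v\|_2/2)\ge3/32$. Both $\|v\|_2/2$ and $r/(2n)$ are at least $\sqrt{j/8}$. So by \eqref{signs}, for each integer $i$ with $0\le i\le\sqrt{j/8}$, at least $3e^{-2}b/32$ of the points $z$ with $|z|=r-i$ have $|z+v|>r$. Thus the balls around two vertices at distance $j$ differ in at least $\gamma\sqrt j\,b$ points, where $\gamma>0$ is an absolute constant.

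Put each vertex in $\code$ independently with probability $p=\Lambda\sqrt n/b$. (If $p\ge1$, take $\code=\Z^n$, which locates every vertex by part (a).) Vertices at distance more than $2r$ have disjoint balls. So a given vertex is not located with probability at most
$$e^{-\Lambda\sqrt n}+\sum_{j\ge1}e^{-(\gamma\Lambda-3)\sqrt{nj}}.$$
Since $\sqrt{nj}\ge(\sqrt n+\sqrt j)/2$, this is at most $e^{-\sqrt n}$ for a large absolute constant $\Lambda$. Whether a vertex is located depends only on the choices within distance $3r$ of it. By the strong law of large numbers for finitely dependent variables, both densities are almost surely as required.
\end{proof}

\section{Structural Lemmas}
We start with the easier of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{few}]
A linear function on $Q(S)$ attains its minimum at a vertex. So the family of signed sets that avoid $v$ is determined by the set $\{\eps\in\{\pm1\}^n:\ip\eps v<0\}$. Open halfspaces through the origin of $\R^n$ have VC-dimension $n$, so by the Sauer--Shelah lemma there are at most $(2^n+1)^n$ such sets. A skeleton is determined by at most $\ell$ of them.
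\end{proof}

To prove Lemma~\ref{rich}, we count the faces of the cube that meet an affine subspace passing near its center. We need three known facts about the toric $h$-vector $(h_0(\Phi),\dots,h_d(\Phi))$ of a complete rational fan $\Phi$ in a space of dimension $d$. Here $h_i(\Phi)$ is the dimension of the intersection cohomology, in degree $2i$, of the toric variety of $\Phi$. We use nothing about it beyond these facts.
\begin{enumerate}
\item[(F1)] If $\Phi$ is simplicial, then its toric $h$-vector is its usual $h$-vector (see~\cite{BBFK02}). That is,
$$\sum_{F\in\Phi}\Bigl(\frac t{1-t}\Bigr)^{\dim F}=\frac{\sum_ih_i(\Phi)t^i}{(1-t)^d}.$$
\item[(F2)] If $\Phi'$ is a subdivision of $\Phi$, then $h_i(\Phi')\ge h_i(\Phi)$ for all $i$. This is a consequence of the decomposition theorem~\cite{Sta92,BBFK02,BrL03}.
\item[(F3)] If $\Phi$ is the fan over the faces of a rational $d$-polytope $P$ with $P=-P$, then $h_i(\Phi)\ge\binom di$ for all $i$. This is due to A'Campo-Neuen~\cite{AN99}.
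\end{enumerate}
The polytopes in our application need not be simplicial, and their subdivisions need not be symmetric. This is why the simplicial case~\cite{Sta87} of (F3) is not enough.

\begin{lemma}\label{section}
Let $W$ be a rational subspace of $\R^n$ of dimension $d$, and let $\Gamma$ be a nonempty open cone in $\R^n$. There are arbitrarily small $\delta\in\Gamma$ for which the family
$$\Sigma=\{S:\ S\text{ is a signed set and }Q(S)\text{ meets }\delta+W\}$$
has the following properties.
\begin{enumerate}
\item[(i)] Each member of $\Sigma$ is contained in a member of size exactly $d$.
\item[(ii)] For every $\rho\ge0$, we have $|\Sigma(\rho)|\ge s_d(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always take $\delta$ in the interior of the cube. If $d=0$, then $\Sigma=\{\emptyset\}$ and the lemma holds, so assume that $d\ge1$. For $u\in\{\pm e_1,\dots,\pm e_n\}$, let $\bar u$ be its orthogonal projection to $W$. The set
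$$P_\delta=\{w\in W:\ip{\bar u}w\le1-\ip u\delta\text{ for all }u\}=\{w\in W:\delta+w\in[-1,1]^n\}$$
is a $d$-polytope. The inequalities that are tight at any one point are indexed by a signed set, and $S\in\Sigma$ exactly when those indexed by $S$ are all tight at some point of $P_\delta$.

For each signed set $S$ for which the vectors $(\bar u)_{u\in S}$ are linearly dependent, fix a nontrivial relation $\sum_{u\in S}\lambda_u\bar u=0$. If $S\in\Sigma$, then $\ip{\sum\lambda_uu}\delta=\sum\lambda_u$. Since $\sum\lambda_uu\ne0$, this confines $\delta$ to a hyperplane. Choose $\delta\in\Gamma$ outside these finitely many hyperplanes. Then the tight inequalities at each point of $P_\delta$ have linearly independent normals, and at each vertex there are exactly $d$ of them. This proves (i). It also shows that $P_\delta$ is simple, and that $S\mapsto\operatorname{cone}\{\bar u:u\in S\}$ is a bijection from $\Sigma$ to the normal fan $\Phi_\delta$ of $P_\delta$, taking sets of size $j$ to cones of dimension $j$. This fan is complete, rational, and simplicial.

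Next we show that, for small $\delta$, the fan $\Phi_\delta$ subdivides the normal fan $\Phi_0$ of $P_0$. For each signed set $S$ whose projections form a basis of $W$, let $w_S(\delta)$ be the point of $W$ where the inequalities indexed by $S$ are tight. It depends continuously on $\delta$. So if $w_S(0)\notin P_0$, then $w_S(\delta)\notin P_\delta$ for all small $\delta$. There are finitely many $S$, so for small $\delta$, each vertex $w_S(\delta)$ of $P_\delta$ gives a vertex $w_S(0)$ of $P_0$. The normal cone at $w_S(0)$ contains $\bar u$ for all $u\in S$. Hence each maximal cone of $\Phi_\delta$ lies in a cone of $\Phi_0$, as desired.

Finally, $\Phi_0$ is the fan over the faces of the polar of $P_0$, which is rational and centrally symmetric. By (F2) and (F3), we have $h_i(\Phi_\delta)\ge\binom di$ for all $i$. By (F1),
$$\sum_{\rho\ge0}|\Sigma(\rho)|t^\rho=\sum_{S\in\Sigma}\Bigl(\frac t{1-t}\Bigr)^{|S|}=\frac{\sum_ih_i(\Phi_\delta)t^i}{(1-t)^d}.$$
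Each coefficient of this series is at least the corresponding coefficient of $(1+t)^d/(1-t)^d$. By \eqref{basic}, this proves (ii).
\end{proof}

Requiring $W$ to be orthogonal to $\ell$ vectors leaves only $k$ dimensions, but a rich skeleton needs signed sets of size $k+1$. In each of the two cases below, the task is to recover this last dimension.

\begin{proof}[Proof of Lemma~\ref{rich}]
Possibly after exchanging $X$ and $Y$, we will find $x\in X\setminus Y$ such that $\K_U$ is rich, where $U=\{y-x:y\in Y\}$. This suffices, since \eqref{avoid} gives $x+\K_U(r)\subseteq N_r[X]\setminus N_r[Y]$.

\bigskip
\noindent{\bf Case 1: $\conv X\ne\conv Y$.}
By symmetry, some $x\in X$ lies outside $\conv Y$. Then the open cone $\Gamma=\{\delta:\ip\delta v<0\text{ for all }v\in U\}$ is nonempty; if $Y=\emptyset$, it is all of $\R^n$. Let $W$ be a rational subspace of dimension $k$ that is orthogonal to $U$, and take $\delta$ and $\Sigma$ from Lemma~\ref{section}.

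We show that each $S\in\Sigma$ of size $k$ extends to a member $S\cup\{u\}$ of $\K_U$ of size $k+1$. Choose $\sigma\in Q(S)\cap(\delta+W)$. Then $\ip\sigma v=\ip\delta v<0$ for all $v\in U$. The set $S$ has $\ell$ free indices, so some nonzero vector $\tau$ supported on these indices is orthogonal to all but at most one member of $U$. Replacing $\tau$ by $-\tau$ if necessary, we have $\ip\tau v\le0$ for all $v\in U$. Move $\sigma$ in the direction $\tau$ as far as the cube allows. The resulting point still has negative inner product with each $v\in U$, and one of its free coordinates is $\pm1$. This gives the desired $u$.

Fix $\rho\ge1$. By Lemma~\ref{section}(ii), there are at least $\sum_{j=0}^\rho s_k(j)=b_k(\rho)$ points $z$ with $|z|\le\rho$ and $\sg(z)\in\Sigma$. For each of them, choose $S\in\Sigma$ of size $k$ containing $\sg(z)$, choose $u$ as above, and let
$$z^*=z+(\rho-|z|)u\in\K_U(\rho).$$
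Either $z=z^*$, or $z$ is obtained from $z^*$ by replacing one nonzero coordinate with 0. The first possibility requires $|\sg(z^*)|\le k$, and in any case $|\sg(z^*)|\le k+1$. So each $z^*$ arises from at most $k+1\le n$ points $z$. Thus $|\K_U(\rho)|\ge b_k(\rho)/n$, and $\K_U$ is rich.

\bigskip
\noindent{\bf Case 2: $\conv X=\conv Y$.}
By symmetry, assume that $|X|\ge|Y|$, and choose any $x\in X\setminus Y$. We first select an ordered set $U'\subseteq U$ of size at most $\ell-1$. If $|Y|\le\ell-1$, let $U'=U$, in any order. Otherwise $|X|=|Y|=\ell$, so there is a vertex $y_0\in Y\setminus X$. Every extreme point of the common convex hull lies in $X\cap Y$, so $y_0\in\conv(Y\setminus\{y_0\})$. Let $v_0=y_0-x$ and $U'=U\setminus\{v_0\}$. By Carath\'eodory's theorem for cones, $v_0$ is a positive combination of some linearly independent members of $U'$. Order $U'$ so that these come first.

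Now we build a linearly independent set $I$, starting from $I=\emptyset$ and treating each $v\in U'$ in turn.
\begin{itemize}
\item If $v$ is not in the span of $I$, add $v$ to $I$.
\item Otherwise, choose an index $i(v)$ with $v_{i(v)}\ne0$, and add $e_{i(v)}$ to $I$ unless it is already in the span of $I$.
\end{itemize}
At the end, $|I|\le\ell-1$ and the span of $I$ contains $U$. Since $I$ is independent, the open cone $\Gamma=\{\delta:\ip\delta g<0\text{ for all }g\in I\}$ is nonempty. Let $W$ be a rational subspace of dimension $k+1$ that is orthogonal to $I$. Take $\delta$ and $\Sigma$ from Lemma~\ref{section}, with $\delta$ so small that $|\delta_i|<1/2$ for all $i$ and $|\ip\delta v|<1/2$ for all $v\in U$.

We show that each $S\in\Sigma$ avoids each $v\in U$. Choose $\sigma\in Q(S)\cap(\delta+W)$, so that $\ip\sigma v=\ip\delta v$. If $v$ was treated by the first rule, or if $v=v_0$, then $v$ is a positive combination of members of $I$, and so $\ip\sigma v<0$. Suppose instead that $v$ was treated by the second rule, and let $i=i(v)$. Since $e_i$ is in the span of $I$, we have $|\sigma_i|=|\delta_i|<1/2$. Hence $i$ is free for $S$, and changing $\sigma_i$ to $-\sign v_i$ gives another point $\sigma'$ of $Q(S)$. Since $v_i$ is a nonzero integer,
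$$\ip{\sigma'}v<\ip\sigma v-|v_i|/2<0.$$

By Lemma~\ref{section}(i), the members of $\Sigma$ have size at most $k+1$, so $\Sigma\subseteq\K_U$. Now Lemma~\ref{section}(ii) and \eqref{basic} give $|\K_U(\rho)|\ge s_{k+1}(\rho)\ge b_k(\rho)$ for all $\rho\ge1$. So again $\K_U$ is rich.
\end{proof}

\end{document}
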